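\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Three commuting unital CP maps on $M_2$ with no dilation]{Three commuting unital CP maps on the $2\times 2$ matrices with no dilation, and two questions of Shalit and Skeide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Completely positive map, dilation, product system, superproduct system, embezzlement.}
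\subjclass[2020]{46L55.}

\begin{abstract}
We exhibit three commuting, unital, completely positive maps on the $2\times2$ matrices that have no dilation on any von Neumann algebra. The dimension is optimal, and such triples exist on every von Neumann algebra of linear dimension at least four. We also answer two questions of Shalit and Skeide, using three commuting maps on a matrix algebra in each case: there is a CP-semigroup that has a dilation but no strong dilation, and there is a Markov semigroup that has a dilation but no full dilation, hence no minimal one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and the main results}
By a \emph{CP map} on a von Neumann algebra $\cA\subseteq\sB(H)$ we mean a normal, completely positive contraction. A \emph{CP-semigroup} over a commutative monoid $\mathbb S$ is a family $T=\{T_s\}_{s\in\mathbb S}$ of CP maps with $T_0=\id$ and $T_sT_t=T_{s+t}$. It is a \emph{Markov semigroup} if the maps are unital, and an \emph{E-semigroup} if they are $*$-endomorphisms. We write $\N=\{0,1,2,\dots\}$, denote the generators of $\N^d$ by $\eps_1,\dots,\eps_d$, and identify a semigroup over $\N^d$ with the commuting maps $T_i=T_{\eps_i}$. Inner products are linear in the second variable, and standard basis vectors are denoted by $\delta_j$.

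\begin{definition}
A \emph{dilation} of $T$ is a quadruple $(p,K,\cB,\theta)$ in which $\theta$ is an E-semigroup on a von Neumann algebra $\cB\subseteq \sB(K)$, the projection $p$ of $K$ onto $H\subseteq K$ belongs to $\cB$, $p\cB p=\cA$, and
\[
p\theta_s(a)p=T_s(a),\qquad a\in\cA,\ s\in\mathbb S .
\]
The dilation is \emph{strong} if $p\theta_s(b)p=T_s(pbp)$ for all $b\in\cB$ and all $s$. It is \emph{full} if the central carrier of $p$ in $\cB$ is $1$. It is \emph{minimal} if it is full and the algebras $\theta_s(\cA)$ generate $\cB$.
\end{definition}

Shalit and Skeide \cite{SS11} found three commuting unital CP maps on $M_6$ that have no minimal dilation and no dilation on a type I factor. They asked for the least dimension in which this can happen. We show that it is two, and that in this dimension all dilations can be excluded.

Put $(\omega_1,\omega_2,\omega_3)=(1,-1,\mathrm i)$. For $a=(a_{jk})_{j,k=0}^1\in M_2$ and $i=1,2,3$ let
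\begin{equation}\label{eq:Phi}
\Phi_i(a)=\frac{a_{00}+a_{11}}2\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\frac{\omega_ia_{01}+\overline{\omega}_i a_{10}}2\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
The diagonal entries of $\Phi_i$ are the vector states given by $(\delta_0\pm\omega_i\delta_1)/\sqrt2$, so $\Phi_i$ is a unital CP map. The three maps commute, because $\Phi_i\Phi_j(a)=\frac12\operatorname{Tr}(a)1$ for all $i,j$.

\begin{theorem}\label{thm:main}
The triple $(\Phi_1,\Phi_2,\Phi_3)$ has no dilation, and neither does any commuting triple of CP maps on $M_2$ that is sufficiently close to it. Moreover, every von Neumann algebra of linear dimension at least $4$ carries three commuting unital CP maps that have no dilation.
\end{theorem}

The other two theorems show that having no dilation is a strictly stronger property than having no strong dilation, or no minimal one.

\begin{theorem}\label{thm:strong}
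For $0<\lambda\le1$ the triple $(\lambda\Phi_1,\lambda\Phi_2,\lambda\Phi_3)$ has no strong dilation. If $\lambda\le 1/64$, it has a dilation on a type I factor. If $\lambda$ is sufficiently close to $1$, it has no dilation.
\end{theorem}

\begin{theorem}\label{thm:full}
For some $n$ there are three commuting unital CP maps on $M_n$ that have a dilation, but have no full dilation and no dilation on a type I factor. In particular, they have no minimal dilation.
\end{theorem}

On the way to Theorem \ref{thm:full} we obtain a necessary and sufficient condition for a Markov semigroup over $\N^d$ on $M_n$ to have a dilation (Theorem \ref{thm:criterion}).

\subsection{How do these results compare with what was known?}
A single CP map always has a strong dilation \cite{Bhat96,BS00,MS02}, and so does a commuting pair \cite{Bhat98,Solel06}. The first negative results for triples, which concern nonunital maps, are due to Shalit and Solel \cite{ShalitSolel}. The unital examples of \cite{SS11} were derived from these.

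The closest earlier work is the memoir \cite{SS23} of Shalit and Skeide. They show that every dilation gives rise to a \emph{superproduct system}, and that a Markov semigroup over $\N^d$ has a full dilation exactly when its subproduct system embeds into a product system. In \cite[Section 18]{SS23} they construct Markov semigroups over $\N^3$ with no dilation at all, by unitalizing semigroups built from non-embeddable subproduct systems. The bare existence of such a triple is therefore known. Theorem \ref{thm:main} adds the optimal dimension, stability under perturbation, and the fact that no von Neumann algebra is exempt except $\C$, $\C^2$ and possibly $\C^3$. The memoir also treats $\R_+^3$, by a construction that does not give continuity in time; Proposition \ref{prop:continuous} below gives a norm continuous example.

The abstract of \cite{SS23} singles out two open problems: whether a CP-semigroup can have a dilation without having a strong one, and whether a Markov semigroup can have a dilation without having a full one. Theorems \ref{thm:strong} and \ref{thm:full} answer both affirmatively. To our knowledge they have been open until now. Theorem \ref{thm:strong} also supplies a non-Markov semigroup with no dilation, an example noted as missing in the introduction of \cite{SS23}.

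Several of our tools are borrowed. The spaces $F_s$ of Section \ref{sec:main} are the Hilbert space form of the superproduct system of a dilation from \cite{SS23}. The obstruction in that section is a failure of the associativity condition for three flips, which governs product systems over $\N^3$ \cite{FS} and also underlies the examples of \cite{ShalitSolel,SS23}. Our commutative example is in the spirit of Spielberg's three-coloured graph that comes from no $3$-graph (see \cite{KPS}). Dilations that are not strong were studied by Bhat \cite{Bhat03}, and the inductive limit in Section \ref{sec:full} follows \cite{BS00}. Finally, Theorem \ref{thm:full} rests on the perfect embezzlement theorem of Cleve, Liu and Paulsen \cite{CLP}, which builds on work of van Dam and Hayden \cite{vDH}. The comparison of Schmidt coefficients that ends our proof is also taken from \cite{CLP}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

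The plan is to use a dilation to multiply vectors associatively, and then to evaluate one triple product in two ways. We shall need neither normality nor the equality $p\cB p=\cA$. This is what allows us afterwards to perturb the example and to move it to other algebras.

Let $\theta$ be a semigroup over $\N^d$ of $*$-endomorphisms of a C$^*$-algebra $\cB$. Suppose that $\cB$ contains $M_n$ as a $*$-subalgebra, with unit $p$ and matrix units $e_{jk}$, $0\le j,k<n$, and that
\begin{equation}\label{eq:coinv}
\theta_s(b)p=\theta_s(bp)p,\qquad b\in\cB,\ s\in\N^d .
\end{equation}
This condition holds if $p\theta_i(p)p=p$ for all $i$, since then $\theta_s(p)\ge p$ for all $s$. It also holds for a strong dilation, since then $p\theta_s(1-p)p=0$.

Put $f=e_{00}$ and $F_s=\theta_s(f)\cB f$. For $x\in F_s$ and $y\in F_t$ define
\[
x\cdot y=\theta_s(y)x\in F_{s+t}.
\]
This product is bilinear and associative. If $x,x'\in F_s$, $y,y'\in F_t$ and $y^*y'=\mu f$ with $\mu\in\C$, then
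\begin{equation}\label{eq:tensor}
(x\cdot y)^*(x'\cdot y')=x^*\theta_s(y^*y')x'=\mu\, x^*x' .
\end{equation}
The elements $\xi^s_{jk}=\theta_s(e_{0k})e_{j0}$ of $F_s$ satisfy
\begin{equation}\label{eq:gram}
(\xi^s_{jk})^*\xi^s_{lm}=e_{0j}\theta_s(e_{km})e_{l0}
\end{equation}
and, by \eqref{eq:coinv},
\begin{equation}\label{eq:unit}
\sum_k\xi^s_{jk}\cdot\xi^t_{kl}=\theta_s\big(\theta_t(e_{0l})p\big)e_{j0}=\xi^{s+t}_{jl}.
\end{equation}

\begin{proposition}\label{prop:M2}
Let $n=2$, $d=3$ and $\lambda>0$. In the situation just described, it is impossible that $p\theta_i(a)p=\lambda\Phi_i(a)$ for all $a\in M_2$ and $i=1,2,3$.
\end{proposition}

\begin{proof}
Assume that these equalities hold. For $s=\eps_i$, the right hand side of \eqref{eq:gram} is $0$ if $j\ne l$, and is $\frac\lambda2\big((-1)^j\omega_i\big)^{m-k}f$ if $j=l$. Hence
\[
\xi^{\eps_i}_{jk}=\sqrt{\lambda/2}\,(-1)^{jk}\omega_i^k\,u^i_j,
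\]
where $u^i_j=\sqrt{2/\lambda}\,\xi^{\eps_i}_{j0}$, $(u^i_j)^*u^i_j=f$ and $(u^i_0)^*u^i_1=0$. By \eqref{eq:unit} the matrices $(\xi^{\eps_i}_{jk})$ and $(\xi^{\eps_h}_{jk})$ commute. Comparing the $(j,k)$ entries of their two products, we get
\begin{equation}\label{eq:flip}
\omega_h^k\,u^i_j\cdot\big(u^h_0+(-1)^{j+k}\omega_iu^h_1\big)
=\omega_i^k\,u^h_j\cdot\big(u^i_0+(-1)^{j+k}\omega_hu^i_1\big).
\end{equation}
Write $x_j,y_j,z_j$ for $u^1_j,u^2_j,u^3_j$. With $h=3$ and $j=0$, equation \eqref{eq:flip} gives
\begin{align*}
x_0\cdot(z_0+z_1)&=z_0\cdot(x_0+\mathrm ix_1),& x_0\cdot(z_0-z_1)&=z_0\cdot(-\mathrm ix_0-x_1),\\
y_0\cdot(z_0-z_1)&=z_0\cdot(y_0+\mathrm iy_1),& y_0\cdot(z_0+z_1)&=z_0\cdot(\mathrm iy_0+y_1).
\end{align*}
Adding the two equations in each row,
\begin{equation}\label{eq:z}
x_0\cdot z_0=\tfrac{1-\mathrm i}2\,z_0\cdot(x_0-x_1),\qquad
y_0\cdot z_0=\tfrac{1+\mathrm i}2\,z_0\cdot(y_0+y_1).
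\end{equation}
With $(i,h)=(1,2)$ and $(j,k)=(0,0),(0,1),(1,1)$, equation \eqref{eq:flip} gives
\begin{align*}
x_0\cdot(y_0+y_1)&=y_0\cdot(x_0-x_1),\\
-x_0\cdot(y_0-y_1)&=y_0\cdot(x_0+x_1),\\
-x_1\cdot(y_0+y_1)&=y_1\cdot(x_0-x_1).
\end{align*}
Adding the first of these to each of the other two,
\begin{equation}\label{eq:xy}
x_0\cdot y_1=y_0\cdot x_0,\qquad (x_0-x_1)\cdot(y_0+y_1)=(y_0+y_1)\cdot(x_0-x_1).
\end{equation}
Now \eqref{eq:z} and \eqref{eq:xy} yield
\begin{align*}
x_0\cdot y_0\cdot z_0&=\tfrac12\,z_0\cdot(x_0-x_1)\cdot(y_0+y_1)\\
&=\tfrac12\,z_0\cdot(y_0+y_1)\cdot(x_0-x_1)
=y_0\cdot x_0\cdot z_0=x_0\cdot y_1\cdot z_0 .
\end{align*}
Call this element $w$. Applying \eqref{eq:tensor} to the first expression for $w$ gives $w^*w=f$. Applying it to the first and the last gives $w^*w=0$, a contradiction.
\end{proof}

For commutative algebras we need a second example. A stochastic matrix $P$ on a finite set $\Omega$ acts on $\C^\Omega$ by $(Pa)(u)=\sum_vP(u,v)a(v)$. Take $\Omega=(\Z/2)^2$, define functions on $\Z/2$ by $g_1(\alpha)=0$, $g_2(\alpha)=1$, $g_3(\alpha)=\alpha$, and set
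\[
P_i\big((\alpha,\beta),(\alpha',\beta')\big)=
\begin{cases}1/2&\text{if }\alpha'=\beta+g_i(\alpha),\\0&\text{otherwise.}\end{cases}
\]
Given $u=(\alpha,\beta)$ and $w=(\alpha'',\beta'')$, there is exactly one $v=(\alpha',\beta')$ with $P_i(u,v)P_j(v,w)\ne0$, namely $\alpha'=\beta+g_i(\alpha)$, $\beta'=\alpha''+g_j(\alpha')$. So every entry of $P_iP_j$ is $1/4$, and the three matrices commute.

\begin{proposition}\label{prop:C4}
Let $\cB$ be a C$^*$-algebra containing $\C^\Omega$ as a $*$-subalgebra with unit $p$. There are no commuting $*$-endomorphisms $\theta_1,\theta_2,\theta_3$ of $\cB$ with $p\theta_i(a)p=P_ia$ for all $a\in\C^\Omega$.
\end{proposition}

\begin{proof}
Suppose there are, and let $e_u$ be the minimal projections of $\C^\Omega$. Then $\theta_i(p)\ge p$ and $p\theta_i(e_v)e_u=P_i(u,v)e_u$. In particular $\theta_i(e_v)e_u=0$ when $P_i(u,v)=0$. In the sum
\[
\theta_i\theta_j(e_w)e_u=\sum_v\theta_i\big(\theta_j(e_w)e_v\big)\theta_i(e_v)e_u
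\]
only the term with $P_i(u,v)P_j(v,w)\ne0$ survives. For this $v$,
\begin{equation}\label{eq:drop}
\theta_i\theta_j(e_w)\theta_i(e_v)e_u=\theta_i\theta_j(e_w)e_u .
\end{equation}

A \emph{path} $\gamma$ consists of an ordering $(i,j,k)$ of $1,2,3$ and points $u_0,\dots,u_3$ such that the weight $P_i(u_0,u_1)P_j(u_1,u_2)P_k(u_2,u_3)$ is not zero. Put
\[
b_\gamma=\theta_i\theta_j\theta_k(e_{u_3})\,\theta_i\theta_j(e_{u_2})\,\theta_i(e_{u_1})\,e_{u_0}.
\]
Then $b_\gamma^*b_\gamma$ is the weight times $e_{u_0}$, so $b_\gamma\neq0$. If $\gamma'$ has the same ordering and the same endpoints but $u_2'\ne u_2$, then $b_\gamma^*b_{\gamma'}=0$, because $e_{u_2}\theta_k(e_{u_3})e_{u_2'}=0$.

There are two moves on paths. The first exchanges $i$ and $j$ and keeps $u_0,u_2,u_3$. The second exchanges $j$ and $k$ and keeps $u_0,u_1,u_3$. In each case the remaining point is uniquely determined, and by \eqref{eq:drop} the element $b_\gamma$ does not change.

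Start from a path with $u_0=(0,0)$ and make six moves, alternating between the two kinds. This restores the ordering, and the second move is made once with each value of $i$ in first position. That move adds $(g_j+g_k)(g_i(0))$ to the first coordinate of $u_2$, and this number is $1$ for each of $i=1,2,3$. Since $1+1+1\ne0$ in $\Z/2$, the final path $\gamma'$ has $u_2'\ne u_2$. Thus $b_\gamma^*b_\gamma=b_\gamma^*b_{\gamma'}=0$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:main}]
Proposition \ref{prop:M2} with $\lambda=1$ shows that $(\Phi_1,\Phi_2,\Phi_3)$ has no dilation.

Suppose that it is the limit of a sequence of commuting triples that have dilations, acting on algebras $\cB_1,\cB_2,\dots$. These dilations induce three commuting $*$-endomorphisms $\theta_i$ of the C$^*$-algebra $\prod_m\cB_m/\bigoplus_m\cB_m$ of bounded sequences modulo null sequences. This algebra contains $M_2$ as the constant sequences, and $p\theta_i(a)p=\Phi_i(a)$ for $a\in M_2$. As $\Phi_i$ is unital, \eqref{eq:coinv} holds. This contradicts Proposition \ref{prop:M2}.

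Next let $\cA$ be a noncommutative von Neumann algebra. It contains a copy of $M_2$, with matrix units $e_{jk}$ and unit $q$. Choose a normal state $\varphi$ with $\varphi(e_{00})=1$. Define normal, unital, completely positive maps $\mathcal E:\cA\to M_2$ and $\mathcal J:M_2\to\cA$ by
\[
\mathcal E(a)=\sum_{j,k}\varphi(e_{0j}ae_{k0})e_{jk},\qquad \mathcal J(a)=a+\tfrac12\operatorname{Tr}(a)(1-q).
\]
Since $\mathcal E\mathcal J=\id$, the maps $\mathcal J\Phi_i\mathcal E$ commute. A dilation of them would satisfy $q\theta_i(a)q=\Phi_i(a)$ for $a\in M_2$, which Proposition \ref{prop:M2} forbids.

Finally, a commutative $\cA$ of dimension at least $4$ contains $\C^\Omega$ unitally. Choose normal states $\varphi_u$ with $\varphi_u(e_u)=1$ and put $\mathcal E(a)=\sum_u\varphi_u(a)e_u$. The unital CP maps $P_i\mathcal E$ commute, and by Proposition \ref{prop:C4} they have no dilation.
\end{proof}

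\begin{remark}\label{rem:C2}
On $\C$ there is nothing to dilate, and on $\C^2$ every commuting unital triple has a dilation. Indeed, two stochastic $2\times2$ matrices commute only if their differences from the identity are linearly dependent. So the triple has the form $(1-\lambda_i)\id+\lambda_iS$, with $S$ stochastic and $0\le\lambda_i\le1$. Let $(p,K,\cB,\sigma)$ dilate the single map $S$. Let $G_i$ be the infinite tensor power of $\C^2$ with reference vector $\sqrt{1-\lambda_i}\,\delta_0+\sqrt{\lambda_i}\,\delta_1$. On $G=G_1\otimes G_2\otimes G_3$ let $v_{i,j}$ be the isometry that inserts $\delta_j$ at the front of $G_i$. The maps
\[
\theta_i(a\otimes b)=v_{i,0}av_{i,0}^*\otimes b+v_{i,1}av_{i,1}^*\otimes\sigma(b)
\]
are commuting endomorphisms of $\sB(G)\mathbin{\overline\otimes}\cB$. Compressing by $q\otimes p$, where $q$ projects onto the reference vector of $G$, recovers the triple.
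\end{remark}

The commutative example can also be run in continuous time.

\begin{proposition}\label{prop:continuous}
There is a norm continuous Markov semigroup over $\R_+^3$ on $M_{33}$ that has no dilation.
\end{proposition}

\begin{proof}
Define stochastic matrices $\widehat P_i$ on the set $(\Omega\times\{0,1\}^3)\cup\{\infty\}$ as follows. If $\nu_i=0$, the point $(u,\nu)$ moves to $(v,\nu+\eps_i)$ with probability $P_i(u,v)$. All other points move to $\infty$. These matrices commute. Let $\mathcal E$ be the conditional expectation of $M_{33}$ onto its diagonal, and put
\[
T_t=\exp\Big(\sum_it_i(\widehat P_i\mathcal E-\id)\Big),\qquad t\in\R_+^3 .
\]
This is a norm continuous Markov semigroup. On the diagonal, $T_{\eps_i}$ acts as the stochastic matrix $R_i=\exp(\widehat P_i-\id)$. Under $R_i$ the point $(u,\nu)$ stays where it is, or moves to $\infty$, or (if $\nu_i=0$) moves to $(v,\nu+\eps_i)$, the last with probability $e^{-1}P_i(u,v)$. Hence, for $i\ne j$, a step of $R_i$ followed by a step of $R_j$ leads from $(u,\nu)$ to $(w,\nu+\eps_i+\eps_j)$ through exactly one point, whose $\Omega$-coordinate is the same as for $P_i,P_j$. The proof of Proposition \ref{prop:C4} now applies to the $R_i$ and to the paths from $\Omega\times\{(0,0,0)\}$ to $\Omega\times\{(1,1,1)\}$.
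\end{proof}

\section{Proof of Theorem \ref{thm:strong}}

A dilation that is not strong need not respect any relation between the Kraus operators of $T_s$, $T_t$ and $T_{s+t}$. When the semigroup decays quickly, there is room to encode each $T_s$ separately.

\begin{proposition}\label{prop:weak}
Let $H$ be separable, and let $T$ be a CP-semigroup over $\N^d$ on $\sB(H)$ with
\[
\sum_{s\ne0}\|T_s(1)\|^{1/2}\le\frac12 .
\]
Then $T$ has a dilation on a type I factor.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the direct product of $d$ copies of the free monoid on a countably infinite alphabet, with identity $\emptyset$. Let $\Lambda_s$ be the set of elements whose components have lengths $s_1,\dots,s_d$. Multiplication $\Lambda_s\times\Lambda_t\to\Lambda_{s+t}$ is bijective. On
\[
K=\ell^2(\Lambda)\otimes\ell^2(\N^d)\otimes H
\]
let $v_m$ be left multiplication by $m\in\Lambda$ in the first factor. Then $\theta_s(b)=\sum_{m\in\Lambda_s}v_mbv_m^*$ is an E-semigroup on $\sB(K)$.

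For each $s\ne0$ choose any Kraus decomposition $T_s(a)=\sum_{m\in\Lambda_s}t_mat_m^*$, allowing zero terms. Let $S=\{s\ne0:T_s\ne0\}$ and $c_s=\|T_s(1)\|^{1/4}$. By hypothesis, the positive operator
\[
R=\sum_{s\in S}\big(c_s^2\,1+c_s^{-2}T_s(1)\big)
\]
has norm at most $1$. Therefore
\[
Wh=\delta_\emptyset\otimes\delta_0\otimes(1-R)^{1/2}h
+\sum_{s\in S}\Big(c_s\,\delta_\emptyset\otimes\delta_s\otimes h+c_s^{-1}\sum_{m\in\Lambda_s}\delta_m\otimes\delta_s\otimes t_m^*h\Big)
\]
defines an isometry $W:H\to K$.

Fix $r\ne0$ and $m\in\Lambda_r$. In the subspace $\ell^2(\Lambda)\otimes\delta_s\otimes H$, the component of $Wg$ is supported on $\Lambda_0\cup\Lambda_s$, and that of $v_mWh$ on $\Lambda_r\cup\Lambda_{r+s}$. These sets are disjoint unless $s=r$. For $r\in S$ it follows that
\[
\langle Wg,v_mWh\rangle=\langle c_r^{-1}t_m^*g,c_rh\rangle=\langle g,t_mh\rangle ,
\]
and for $r\notin S$ the first and last expressions are both zero. So $W^*v_mW=t_m$, and $W^*\theta_r(WaW^*)W=T_r(a)$. Identifying $H$ with $WH$ gives the dilation.
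\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:strong}]
A strong dilation satisfies \eqref{eq:coinv}, so Proposition \ref{prop:M2} excludes it. If $\lambda\le1/64$, the semigroup $T$ generated by the maps $\lambda\Phi_i$ satisfies
\[
\sum_{s\ne0}\|T_s(1)\|^{1/2}=(1-\sqrt\lambda)^{-3}-1\le\frac{169}{343}<\frac12,
\]
and Proposition \ref{prop:weak} applies. The assertion for $\lambda$ near $1$ is contained in Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

We first determine which superproduct systems yield dilations. We then build such a system from a box of lattice points with one point deleted. A full dilation would provide a tensor factorization at the missing point, and the system is arranged so that this would permit perfect embezzlement in a tensor product.

\subsection{A criterion for the existence of a dilation}
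A \emph{superproduct system} over $\N^d$ is a family of Hilbert spaces $F_s$, with $F_0=\C$ acting by scalar multiplication, together with associative bilinear products $F_s\times F_t\to F_{s+t}$ such that $\langle xy,x'y'\rangle=\langle x,x'\rangle\langle y,y'\rangle$. We write $F_sF_t$ for the closed span of the products, and identify it with $F_s\otimes F_t$. The system is a \emph{product system} if always $F_sF_t=F_{s+t}$.

We say that $F$ has \emph{commuting squares} if
\begin{equation}\label{eq:cs}
(F_{r+s}\ominus F_rF_s)F_t\ \perp\ F_r(F_{s+t}\ominus F_sF_t)\qquad\text{for all }r,s,t .
\end{equation}
Both spaces in \eqref{eq:cs} are automatically orthogonal to $F_rF_sF_t$. So \eqref{eq:cs} is equivalent to
\begin{equation}\label{eq:cs2}
(F_{r+s}\ominus F_rF_s)F_t\ \perp\ F_rF_{s+t}\qquad\text{for all }r,s,t .
\end{equation}

Let $H=\C^n$, and suppose that $X_s:H\to F_s\otimes H$ are isometries with $X_0=\id$ and
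\begin{equation}\label{eq:X}
(1_{F_s}\otimes X_t)X_s=X_{s+t}.
\end{equation}
Then $T_s(a)=X_s^*(1\otimes a)X_s$ is a Markov semigroup on $M_n$, and we call $X$ a \emph{realization} of $T$ in $F$. If we write $X_s\delta_j=\sum_k\xi^s_{jk}\otimes\delta_k$, then a realization of a given Markov semigroup $T$ amounts to vectors $\xi^s_{jk}\in F_s$ such that $(\xi^0_{jk})$ is the identity matrix and
\begin{equation}\label{eq:real}
\langle\xi^s_{jk},\xi^s_{lm}\rangle=T_s(e_{km})_{jl},\qquad \sum_k\xi^s_{jk}\xi^t_{kl}=\xi^{s+t}_{jl}.
\end{equation}

\begin{theorem}\label{thm:criterion}
A Markov semigroup over $\N^d$ on $M_n$ has a dilation if and only if it has a realization in a superproduct system with commuting squares.
\end{theorem}

\begin{proof}
Given a dilation, form the spaces $F_s=\theta_s(f)\cB f$ of Section \ref{sec:main}. Now $f\cB f=\C f$, so the formula $x^*y=\langle x,y\rangle f$ makes each $F_s$ a Hilbert space. By \eqref{eq:tensor}--\eqref{eq:unit} we obtain a superproduct system and a realization. Let $z\in F_{s+t}\ominus F_sF_t$ and $y\in F_t$. The element $\theta_s(y)^*z$ belongs to $F_s$ and is orthogonal to all of $F_s$, so it is zero. For $w\in F_{r+s}$ and $x\in F_r$ it follows that
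\[
(w\cdot y)^*(x\cdot z)=w^*\theta_r\big(\theta_s(y)^*z\big)x=0 .
\]
This proves \eqref{eq:cs}.

Conversely, let $X$ be a realization of $T$ in a system $F$ with commuting squares. By \eqref{eq:X}, the isometries $1\otimes X_t:F_s\otimes H\to F_{s+t}\otimes H$ form an inductive system. Let $K_0$ be its limit, and let $p_0$ be the projection onto $H=F_0\otimes H\subseteq K_0$. For $x\in F_r$, the maps $y\otimes h\mapsto xy\otimes h$ commute with the connecting maps, and so define an operator $v(x)$ on $K_0$. We have $v(x)v(y)=v(xy)$, and $v(x)^*v(x')=\langle x,x'\rangle1$ for $x,x'\in F_r$. Hence
\[
\pi_s(a)=\sum_y v(y)av(y)^*,\qquad\text{$y$ running over an orthonormal basis of $F_s$},
\]
is a normal $*$-endomorphism of $\sB(K_0)$ that does not depend on the basis. For $a\in\sB(H)=p_0\sB(K_0)p_0$, the operator $\pi_s(a)$ acts on $F_s\otimes H$ as $1\otimes a$. Since $h=X_sh$ in $K_0$, we get
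\begin{equation}\label{eq:compress}
p_0\pi_s(a)p_0=T_s(a),\qquad a\in\sB(H).
\end{equation}

The maps $\pi_s$ need not form a semigroup. However,
\begin{equation}\label{eq:intertwine}
\pi_{r+s}(a)v(x)=v(x)\pi_s(a),\qquad x\in F_r,\ a\in\sB(K_0).
\end{equation}
Indeed, if $z\in F_{r+s}\ominus F_rF_s$, then $v(z)(F_t\otimes H)\perp v(x)(F_{s+t}\otimes H)$ for every $t$ by \eqref{eq:cs2}, so $v(z)^*v(x)=0$. Computing $\pi_{r+s}$ with a basis made of a product basis of $F_rF_s$ and a basis of its complement now gives \eqref{eq:intertwine}.

Let $\cB$ consist of the bounded families $b=(b_s)_{s\in\N^d}$ in $\sB(K_0)$ such that
\[
b_{r+s}v(x)=v(x)b_s,\qquad b_{r+s}^*v(x)=v(x)b_s^*\qquad\text{for all }r,s\text{ and }x\in F_r .
\]
This is a von Neumann subalgebra of $\prod_s\sB(K_0)$, and the shifts $\theta_t(b)=(b_{s+t})_s$ form an E-semigroup on it. By \eqref{eq:intertwine}, $\iota(a)=(\pi_s(a))_s$ defines a normal $*$-homomorphism $\iota:\sB(K_0)\to\cB$, which is injective because $\pi_0=\id$.

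For $b\in\cB$, the relations $b_rv(x)=v(x)b_0$ give $b\,\iota(a)=\iota(b_0a)$. Taking adjoints gives $\iota(a)b=\iota(ab_0)$. So $p=\iota(p_0)$ satisfies $pbp=\iota(p_0b_0p_0)$. Thus $p\cB p=\iota(\sB(H))$, and by \eqref{eq:compress},
\[
p\,\theta_s(\iota(a))\,p=\iota\big(p_0\pi_s(a)p_0\big)=\iota(T_s(a)),\qquad a\in\sB(H).
\]
Finally, the range of $\iota$ is a $\sigma$-weakly closed ideal, so $\cB\cong\sB(K_0)\oplus\cB_1$ for some von Neumann algebra $\cB_1\subseteq\sB(K_1)$, possibly zero. When $\cB$ is represented on $K=K_0\oplus K_1$, the element $p$ is the projection onto $H$, and $(p,K,\cB,\theta)$ is a dilation.
\end{proof}

The next lemma is known \cite{SS23}. We give the short proof in our notation.

\begin{lemma}\label{lem:typeI}
If a Markov semigroup over $\N^d$ on $M_n$ has a dilation that is full or acts on a type I factor, then it has a realization in a product system.
\end{lemma}

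\begin{proof}
For a central projection $q$ of $\cB$, the projection $qp$ is $0$ or $p$. So if the dilation is full, $\cB$ is a factor, and it is of type I because $f$ is a minimal projection. In a type I factor, an orthonormal basis $\{y_\alpha\}$ of $F_t=\theta_t(f)\cB f$ satisfies $\sum y_\alpha y_\alpha^*=\theta_t(f)$. If $z\in F_{s+t}\ominus F_sF_t$, we saw above that $\theta_s(y_\alpha)^*z=0$. By normality, $z=\theta_{s+t}(f)z=\sum\theta_s(y_\alpha)\theta_s(y_\alpha)^*z=0$.
\end{proof}

\subsection{Construction of the example}
We use the following result.

\medskip
\noindent\textbf{Theorem} (Cleve, Liu and Paulsen \cite[Section 3]{CLP})\textbf{.} \emph{There are a Hilbert space $L$, a unit vector $\psi\in L$, and unitaries $U_A$ on $\C^2\otimes L$ and $U_B$ on $L\otimes\C^2$, such that $U_A\otimes1$ and $1\otimes U_B$ commute on $\C^2\otimes L\otimes\C^2$ and}
\[
(U_A\otimes1)(1\otimes U_B)(\delta_0\otimes\psi\otimes\delta_0)=\tfrac1{\sqrt2}(\delta_0\otimes\psi\otimes\delta_0+\delta_1\otimes\psi\otimes\delta_1).
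\]

Add a third basis vector $\delta_2$ to $\C^2$. Put $U=U_A^*\oplus1$ on $\C^3\otimes L$ and $V=U_B\oplus1$ on $L\otimes\C^3$. Then $U\otimes1$ commutes with $1\otimes V$, and there are $\psi_0,\psi_1\in L$ such that
\begin{align}
V(\psi\otimes\delta_0)&=\tfrac1{\sqrt2}(\psi_0\otimes\delta_0+\psi_1\otimes\delta_1),&V(\psi\otimes\delta_2)&=\psi\otimes\delta_2,\label{eq:V}\\
U(\delta_j\otimes\psi)&=\delta_0\otimes\psi_j\quad(j=0,1),&U(\delta_2\otimes\psi)&=\delta_2\otimes\psi.\label{eq:U}
\end{align}
The first equation in \eqref{eq:V} defines $\psi_0$ and $\psi_1$. The first equation in \eqref{eq:U} follows by applying $U_A^*\otimes1$ to the identity in the theorem.

\medskip\noindent\emph{Step 1: a punctured box.}
Write points of $\N^3$ as strings of three digits, ordered coordinatewise, and let
\[
Q=\big(\{0,1\}\times\{0,1\}\times\{0,1,2\}\big)\setminus\{011\}.
\]
Define an order preserving function $\ell$ on $Q$ by
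\[
\begin{array}{c|c|c|c|c}
u&000&001,\ 002,\ 010&012,\ 100,\ 101,\ 102,\ 110,\ 111&112\\\hline
\ell(u)&0&1&2&3
\end{array}
\]
Put $L_1=L_3=\C^3$ and $L_2=L$. For $u\le v$ in $Q$ let
\[
E(u,v)=\bigotimes_{\ell(u)<k\le\ell(v)}L_k ,
\]
where the empty product is $\C$. For $u\le v\le w$ define a unitary product $E(u,v)\otimes E(v,w)\to E(u,w)$ to be the obvious identification, with two exceptions.
\begin{itemize}
\item If $u<v=010<w$, then $u=000$ and $\ell(w)\ge2$. We follow the identification by $U$, acting on $L_1\otimes L_2$.
\item If $u<v=012<w$, then $\ell(u)\le1$ and $w=112$. We follow the identification by $V$, acting on $L_2\otimes L_3$.
\end{itemize}
This product is associative. The only chain along which both exceptions occur is $000<010<012<112$, and there the two bracketings agree because $U\otimes1$ and $1\otimes V$ commute.

\medskip\noindent\emph{Step 2: a superproduct system.}
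To obtain unital maps we add an absorbing point. Consider the category with objects $Q\cup\{\infty\}$ and the following arrows. Each arrow $m$ has a degree in $\N^3$ and a Hilbert space $E(m)$.
\begin{itemize}
\item For $u\le w$ in $Q$ there is an arrow $(u,w)$ from $u$ to $w$, with degree $w-u$ and space $E(u,w)$.
\item For $u\le w$ in $Q$ and $s\in\N^3$ with $u+s\not\le w$ there is an arrow $(u,w;s)$ from $u$ to $\infty$, with degree $s$ and space $E(u,w)$.
\item For $s\in\N^3$ there is an arrow $(s)$ from $\infty$ to $\infty$, with degree $s$ and space $\C$.
\end{itemize}
Composition is written from left to right, and is given by
\begin{align*}
(u,v)(v,w)&=(u,w),&(u,v)(v,w;s)&=(u,w;v-u+s),\\
(u,w;s)(t)&=(u,w;s+t),&(s)(t)&=(s+t).
\end{align*}
It is associative, degrees add, and only the identities have degree $0$. Step 1 and scalar multiplication provide associative unitaries $E(m)\otimes E(m')\to E(mm')$ for composable arrows.

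Let $M$ be the set of finite strings of non-identity arrows in which no two consecutive terms are composable. Multiply strings by concatenating them and then composing the two terms at the junction, if they are composable. This makes $M$ a monoid. Give a string $m$ the sum of the degrees of its terms, and let $E(m)$ be the tensor product of their spaces. We again have associative unitaries $E(m)\otimes E(m')\to E(mm')$, now for all $m,m'\in M$.

\begin{lemma}\label{lem:levi}
If $m_1m_2=m_1'm_2'$ in $M$ and $\deg m_1\le\deg m_1'$, then there is $k\in M$ with $m_1'=m_1k$ and $m_2=km_2'$.
\end{lemma}

\begin{proof}
Consider first the factorizations of a single arrow into two arrows. There is at most one whose first factor has a given degree $t$. For $(s)$ it is $(t)(s-t)$, and for $(u,w)$ it is $(u,u+t)(u+t,w)$. For $(u,w;s)$ it is $(u,u+t)(u+t,w;s-t)$ if $u+t\le w$, and $(u,w;t)(s-t)$ otherwise. (A factorization through $u+t$ exists only if $u+t\in Q$.)

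If factorizations exist at $t$ and at $t'\ge t$, they have a common refinement into three arrows. The middle arrow is $(u+t,u+t')$ if $u+t'\le w$. It is $(u+t,w;t'-t)$ if $u+t\le w$ and $u+t'\not\le w$. In the remaining cases it is $(t'-t)$.

A factorization of a nonempty string is obtained by cutting one of its terms into two arrows, one of which may be an identity. If the two given cuts can be made in the same term, the previous paragraph applies. If not, then since all terms have nonzero degree, the inequality $\deg m_1\le\deg m_1'$ forces the first cut to lie to the left of the second. We take for $k$ the part between them.
\end{proof}

Put
\[
F_s=\bigoplus_{m\in M,\ \deg m=s}E(m).
\]
By the case of equal degrees in Lemma \ref{lem:levi}, an element of $M$ has at most one factorization with prescribed degrees. So the products $F_s\otimes F_t\to F_{s+t}$ are isometric, and $F$ is a superproduct system.

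The space $F_{r+s}\ominus F_rF_s$ is the sum of the $E(m)$ for which $m$ has degree $r+s$ and has no left factor of degree $r$. By Lemma \ref{lem:levi}, no right multiple of such an $m$ has a left factor of degree $r$. This is \eqref{eq:cs2}, so $F$ has commuting squares.

\medskip\noindent\emph{Step 3: a Markov semigroup.}
Call a pair $(u,w)$ a \emph{cell} if $w-u\in\{0,1\}^3$ and every $v\in\N^3$ with $u\le v\le w$ belongs to $Q$. The cells are the vertices of $Q$, its unit edges, and six unit squares. The squares are the \emph{bottom} $(000,110)$, the \emph{top} $(002,112)$, and the four \emph{sides}
\[
(000,101),\quad(100,111),\quad(001,102),\quad(101,112).
\]
No side contains $010$ or $012$.

Choose a finite dimensional subspace $L_0\subseteq L$ that contains $\psi$ and satisfies $U(\C^3\otimes\psi)\subseteq\C^3\otimes L_0$ and $V(\psi\otimes\C^3)\subseteq L_0\otimes\C^3$. Put
\[
H(000,110)=U(\C^3\otimes\psi),\qquad H(002,112)=V(\psi\otimes\C^3).
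\]
For every other cell, let $H(u,w)$ be the subspace of $E(u,w)$ obtained by replacing the factor $L$, if it occurs, by $L_0$. For each cell $(u,w)$ and each $u\le v\le w$,
\begin{equation}\label{eq:sub}
H(u,w)\subseteq H(u,v)H(v,w).
\end{equation}
For the bottom and the top this follows from the choice of $L_0$ and the definition of the product. For the other cells it is an equality.

Let $g$ be an additional unit vector, and form the finite dimensional Hilbert space
\[
H=\C g\oplus\bigoplus_{\text{cells }(u,w)}H(u,w).
\]
Define $X_s:H\to F_s\otimes H$ as follows.
\begin{enumerate}
\item If $h\in H(u,w)$ and $u+s\le w$, then $X_sh$ is the element of $H(u,u+s)\otimes H(u+s,w)$ whose product is $h$. It exists by \eqref{eq:sub}. The first factor is regarded as a subspace of $F_s$, and the second as a summand of $H$.
\item If $h\in H(u,w)$ and $u+s\not\le w$, then $X_sh=h\otimes g$, where $h$ is placed in the space of the arrow $(u,w;s)$.
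\item $X_sg=1\otimes g$, where $1$ is placed in the space of the arrow $(s)$.
\end{enumerate}
The summands of $H$ are mapped isometrically into mutually orthogonal subspaces, so $X_s$ is an isometry. Clearly $X_0=\id$.

Equation \eqref{eq:X} is clear on $g$, so let $h\in H(u,w)$. If $u+s+t\le w$, it is the associativity in Step 1. If $u+s\le w$ and $u+s+t\not\le w$, it is the rule $(u,u+s)(u+s,w;t)=(u,w;s+t)$. If $u+s\not\le w$, it is the rule $(u,w;s)(t)=(u,w;s+t)$. We conclude that
\[
T_s(a)=X_s^*(1\otimes a)X_s
\]
is a Markov semigroup over $\N^3$ on the matrix algebra $\sB(H)$.

\subsection{Completion of the proof of Theorem \ref{thm:full}}
By Theorem \ref{thm:criterion}, $T$ has a dilation. By Lemma \ref{lem:typeI}, it remains to show that $T$ has no realization in a product system. Suppose that it has one, in a product system $F'$, with coefficients $\eta^s_{jk}$.

Let $G_s\subseteq F_s$ be the span of the coefficients $\xi^s_{jk}$ of $X_s$. By the first equation in \eqref{eq:real}, the assignment $\xi^s_{jk}\mapsto\eta^s_{jk}$ extends to an isometry $J_s:G_s\to F'_s$. By the second,
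\begin{equation}\label{eq:J}
G_{s+t}\subseteq G_s\otimes G_t\qquad\text{and}\qquad J_{s+t}=(J_s\otimes J_t)\big|_{G_{s+t}} .
\end{equation}
For a cell $(u,w)$ and $h\in H(u,w)$ we have $X_{w-u}h=h\otimes1$, with $1\in H(w,w)$. Hence $H(u,w)\subseteq G_{w-u}$.

For an increasing path $\gamma=(u_0,\dots,u_k)$ along unit edges of $Q$, define a linear map $J_\gamma$ on the subspace $H(u_0,u_1)\cdots H(u_{k-1},u_k)$ of $E(u_0,u_k)$ by
\[
J_\gamma(h_1\cdots h_k)=J_{u_1-u_0}(h_1)\cdots J_{u_k-u_{k-1}}(h_k)\in F'_{u_k-u_0}.
\]
Suppose that $\gamma'$ is obtained from $\gamma$ by going the other way around a square cell $(u,w)$. By \eqref{eq:sub} and \eqref{eq:J}, the maps $J_\gamma$ and $J_{\gamma'}$ agree on the subspace in which the two factors between $u$ and $w$ are replaced by $H(u,w)$. If the square is a side, this subspace is the whole domain, so $J_\gamma=J_{\gamma'}$.

Let $x_j$, $y_j$, $z_j$, $z'_j$, for $j=0,1,2$, be the images of $\delta_j\in\C^3$ under the maps $J_\gamma$ of the edges
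\[
(012,112),\qquad(000,010),\qquad(111,112),\qquad(000,001),
\]
respectively. These are four orthonormal triples, in $F'_{\eps_1}$, $F'_{\eps_2}$, $F'_{\eps_3}$ and $F'_{\eps_3}$. Put
\[
A=J_{(001,101,111)},\qquad b=J_{(010,110,111)}\psi,\qquad c=J_{(001,002,012)}\psi .
\]
The map $A$ is defined on $L_0$, and $b\in F'_{\eps_1+\eps_3}$ and $c\in F'_{\eps_2+\eps_3}$ are unit vectors.

The four paths
\begin{gather*}
(000,010,110,111),\qquad(000,100,110,111),\\
(000,100,101,111),\qquad(000,001,101,111)
\end{gather*}
differ successively across the bottom and two sides. Their maps therefore agree on $U(\delta_j\otimes\psi)$. Along the first path this vector is the product of $\delta_j$, $\psi$ and $1$. Along the last path it is read off from \eqref{eq:U}. Thus
\begin{equation}\label{eq:lower}
y_jb=z'_0A(\psi_j)\quad(j=0,1),\qquad y_2b=z_2'A(\psi).
\end{equation}
Likewise, the paths
\begin{gather*}
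(001,002,012,112),\qquad(001,002,102,112),\\
(001,101,102,112),\qquad(001,101,111,112)
\end{gather*}
differ successively across the top and two sides. Their maps agree on $V(\psi\otimes\delta_j)$, and \eqref{eq:V} gives
\begin{equation}\label{eq:upper}
cx_0=\tfrac1{\sqrt2}\big(A(\psi_0)z_0+A(\psi_1)z_1\big),\qquad cx_2=A(\psi)z_2 .
\end{equation}
Multiply the two equations in \eqref{eq:upper} on the left by $z_0'$ and $z'_2$, respectively, and use \eqref{eq:lower}. We obtain
\begin{equation}\label{eq:final}
z'_0cx_0=\tfrac1{\sqrt2}(y_0bz_0+y_1bz_1),\qquad z'_2cx_2=y_2bz_2 .
\end{equation}

Only now do we use that $F'$ is a product system. It provides the factorizations
\[
F'_{\eps_2+\eps_3}=F'_{\eps_2}\otimes F'_{\eps_3},\qquad F'_{\eps_1+\eps_3}=F'_{\eps_3}\otimes F'_{\eps_1},
\]
which correspond to passing through the deleted point $011$. Let $\mu(c)>0$ be the largest Schmidt coefficient of $c$ in the first, and $\mu(b)>0$ that of $b$ in the second. Regard the vectors in \eqref{eq:final} as elements of $F'_{\eps_2+\eps_3}\otimes F'_{\eps_1+\eps_3}$.

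If $c=\sum_k\alpha_kc_kc'_k$ is a Schmidt decomposition, then so is $z'_jcx_j=\sum_k\alpha_k(z_j'c_k)(c_k'x_j)$. Hence both left hand sides in \eqref{eq:final} have largest Schmidt coefficient $\mu(c)$. If $b=\sum_k\beta_kb_kb'_k$ is a Schmidt decomposition, then the families $\{y_jb_k\}_{j,k}$ and $\{b'_kz_j\}_{j,k}$ are orthonormal. Hence the right hand sides have largest Schmidt coefficients $\mu(b)/\sqrt2$ and $\mu(b)$. So
\[
\mu(b)/\sqrt2=\mu(c)=\mu(b),
\]
which is impossible. \qed

\section{Open problems}

We close with three questions that our arguments do not decide.
\begin{enumerate}
\item Theorem \ref{thm:main} and Remark \ref{rem:C2} cover all von Neumann algebras except $\C^3$. \emph{Do three commuting stochastic $3\times3$ matrices always have a dilation?}

\item We made no attempt to optimize the constant $1/64$ in Theorem \ref{thm:strong}. \emph{For which $\lambda$ does $(\lambda\Phi_1,\lambda\Phi_2,\lambda\Phi_3)$ have a dilation?}

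\item \emph{What are the smallest matrix algebras for which Theorem \ref{thm:full} and Proposition \ref{prop:continuous} hold? Does $M_2$ suffice for either?}
\end{enumerate}

\end{document}
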